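\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{A Cube-Root Law for the Minimum Bitrate of\\ Continuous-Time LQG Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many bits per second are needed for linear--quadratic--Gaussian (LQG) control of a continuous-time plant when the transmission times, the quantizer and the code may all be designed. Known schemes exceed the directed information (DI) lower bound by an overhead per sample, and so leave this number undetermined. We determine it to second order. For well-conditioned plants with $m$ states, and in particular for many copies of any one plant that needs feedback, the minimum is
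\[
\cR+(1+o(1))\big(\cV\ln^2 m/32\big)^{1/3}
\]
nats per second as $m\to\infty$. Here $\cR$ is the DI bound and $\cV$ is read off the same semidefinite program; both are of order $m$. This rate is attained by a fixed prefix code used once every $(4\ln m/\cV)^{1/3}$ seconds. The converse covers all causal policies, including event-triggered ones, provided that the information in the timing is counted. We also show that the minimum is at most $10\cR$ in every dimension, with no conditioning assumption.
\end{abstract}

\section{Introduction}
In this work we study the number of bits per second that a sensor must send to a controller to meet an LQG cost constraint. On a shared wireless link, this number determines the resources that the control loop consumes. Most of the existing theory, including the time-invariant architecture of Cuvelier, Tanaka and Heath \cite{CTH}, fixes a sampling period and counts bits per sample. A physical plant, however, evolves in continuous time, and the sampling times are part of the design.

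Sampling rarely is wasteful because the controller acts on stale information. Sampling often appears wasteful because every codeword carries an overhead. Indeed, the gaps between the known upper and lower bounds, expressed per second, diverge as the period tends to zero. It has not been clear whether this overhead is real, or whether event triggering, or a stream of many small coordinated messages, could avoid it. We show that it is real and compute the optimal tradeoff.

\subsection{Our Contribution}
Let $\cR$ be the continuous-time DI bound. Our main result, Theorem~\ref{thm:main}, is that the minimum rate for a well-conditioned plant with $m$ states is $\cR+(1+o(1))G$, where
\begin{equation}\label{eq:tradeoff}
G=\min_{\tau>0}\left\{\frac{\cV\tau^2}{24}+\frac{\ln m}{3\tau}\right\}=\left(\frac{\cV\ln^2m}{32}\right)^{1/3}
\end{equation}
and $\cV$ is an explicit parameter of the problem. The first term is the price of staleness when one transmits every $\tau$ seconds. The second is the price of using discrete messages. Thus DI is tight to first order, the gap has order $m^{1/3}\ln^{2/3}m$, and periodic transmission with one fixed prefix code is optimal to second order. Theorem~\ref{thm:factor} adds that $\cR$ is within a factor of ten of the minimum in every dimension.

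The upper bounds combine known coding tools with a choice of transmission times. The main contribution is the converse. It assumes nothing about the times, sizes or structure of the messages, yet it recovers both terms of \eqref{eq:tradeoff} with their exact constants. To our knowledge, it is the first converse that separates the rate of continuous-time LQG control from DI by a sharp amount.

\subsection{Literature Review}
In discrete time, Silva, Derpich and \O stergaard \cite{Silva} bounded the expected codeword length below by DI. Tanaka, Mohajerin Esfahani and Mitter \cite{TEM} reduced the minimization of DI to a semidefinite program. Dithered uniform quantization achieves this bound up to an overhead linear in the dimension \cite{TJOSS}. Cuvelier, Tanaka and Heath \cite{CTH} showed that a fixed prefix code suffices, with an overhead of about $1+1.26m$ bits per sample. Kostina and Hassibi \cite{KH} obtained an overhead of order $\log m$ at high rate. Atay, Chandrasekaran and Kostina \cite{ACK} recently obtained an overhead logarithmic in the DI for general plants, using the strong functional representation lemma \cite{LEG}. In these works the sampling period is given and the converse is DI.

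In continuous time, the semidefinite program that we use is the control version of the one of Tanaka, Skoglund and Ugrinovskii \cite{TSU}, who conjectured that it limits zero-delay coding. Cuvelier, Ogden and Tanaka \cite{COT} derived bitrate lower bounds from it for Gauss--Markov tracking; see also \cite{NXKD}. Our first-order bound, Theorem~\ref{thm:first}, is essentially known from this line of work. Its proof uses the classical balance between Shannon and Fisher information in filtering \cite{MWZ}.

Event triggering can outperform periodic sampling when one counts only samples \cite{AB} or only payload bits \cite{Kho,GK}. In the latter case the arrival times carry information free of charge, and the payload rate can fall below DI. Silence is also free in the model of \cite{COT}. We charge for all the information that the controller receives, as the prefix constraints of \cite{CTH} do.

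For a single block of a memoryless source, a redundancy of half the logarithm of the block length is familiar from lossy coding \cite{ZYW,Fan} and channel simulation \cite{SW,FSW}. The term $\frac13\ln m$ in \eqref{eq:tradeoff} is this redundancy for a message of about $m^{2/3}$ nats, and our converse owes its starting point to those results. They do not apply directly. In a feedback loop the source of each message is a posterior shaped by the earlier messages, and there are no given blocks. One must also rule out that successive messages share their redundancy.

\textbf{Notation and Organization:} Information is measured in nats. We write $H$ for entropy, $h$ for differential entropy, $\|N\|$ for the operator norm, $|x|$ for the Euclidean norm, and $|x|_N^2=x^\tp Nx$. The standard normal density on $\mathbb R^m$ is $g$. The relative entropy and relative Fisher information of a density $\pi$ are
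\[
D(\pi)=\int\pi\ln\frac{\pi}{g},\qquad \cJ(\pi)=\int \pi(x)\,|\nabla\ln\pi(x)+x|^2dx .
\]
Section~\ref{sec:model} gives the model and Section~\ref{sec:rd} the DI bound. Section~\ref{sec:results} states the main results, which are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. Some technical lemmas are proved in the Appendix.

\section{System Model and Problem Formulation}\label{sec:model}
The plant has state $x(t)\in\mathbb R^m$ and obeys
\begin{equation}
dx=(Ax+Bu)\,dt+dw .
\end{equation}
Here $w$ is a Brownian motion with respect to a filtration $\{\mathcal F_t\}$, with covariance $Wt$ and $W\succ0$. The initial state is zero-mean Gaussian, and $(A,B)$ is stabilizable. We put $W_t=\int_0^te^{At'}We^{A^\tp t'}dt'$. As in \cite{CTH}, the encoder observes the state and shares a \emph{dither} $\delta$ with the controller. The dither is an $\mathcal F_0$-measurable random element of a standard Borel space, independent of $x(0)$.

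A \emph{policy} consists of a transcript and a control.
\begin{itemize}
\item The transcript $c(t)$ records everything that the controller has received by time $t$. It is $\mathcal F_t$-measurable and takes values in a countable set. For $t'\le t$, $c(t')$ is a function of $(\delta,c(t))$.
\item The control $u$ is progressively measurable with respect to the filtration $\sigma(\delta,c(t))$.
\end{itemize}
For given $Q,\Phi\succ0$, the \emph{cost} and the \emph{entropy rate} of a policy are
\[
\limsup_{T\to\infty}\frac1T\int_0^T\E\big[|x|_Q^2+|u|_\Phi^2\big]dt
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac{H(c(T)|\delta)}{T}.
\]
Let $\cH(\gamma)$ be the infimum of the entropy rate over policies with cost at most $\gamma$.

This class is very broad. It contains sampled-data schemes with any period under any of the prefix constraints of \cite{CTH}, and by Kraft's inequality their bitrate is at least their entropy rate. It also contains event-triggered schemes on an arbitrarily fine clock, for which $c(t)$ lists the packets with their time stamps.

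For achievability we use a narrow class. A \emph{time-invariant prefix policy} transmits binary words $a_1,a_2,\dots$ from one fixed prefix-free set, at times $t_1<t_2<\cdots$ that depend only on $\delta$. The use of a single set is the strongest of the prefix constraints in \cite{CTH}. With $\ell$ denoting length, the \emph{bitrate}, expressed in nats per second, is
\[
\limsup_{T\to\infty}\frac{\ln2}{T}\,\E\sum_{k:\,t_k\le T}\ell(a_k).
\]
Let $\cL(\gamma)$ be its infimum over such policies with cost at most $\gamma$. Then $\cH(\gamma)\le\cL(\gamma)$.

\section{Rate Distortion Lower Bound}\label{sec:rd}
Let $S$ be the stabilizing solution of $A^\tp S+SA-SB\Phi^{-1}B^\tp S+Q=0$. Put $K=-\Phi^{-1}B^\tp S$ and $\Theta=K^\tp\Phi K$. It\^o's formula gives, for any policy of finite cost,
\begin{equation}\label{eq:square}
\int_0^T\E\big[|x|_Q^2+|u|_\Phi^2\big]dt=\E|x(0)|_S^2-\E|x(T)|_S^2+T\Tr(WS)+\int_0^T\E|u-Kx|_\Phi^2\,dt .
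\end{equation}
Throughout, $\gamma>\Tr(WS)$. The DI bound is
\begin{equation}\label{eq:sdp}
\cR=\min_{P\succ0}\Big\{\Tr A+\tfrac12\Tr(WP^{-1})\ :\ AP+PA^\tp+W\succeq0,\ \ \Tr(\Theta P)+\Tr(WS)\le\gamma\Big\}.
\end{equation}
It has a unique minimizer $\hat P$ (Appendix~\ref{app:min}). Define
\[
\Sigma=A\hat P+\hat PA^\tp+W,\qquad \cV=\Tr\big(W\hat P^{-1}\Sigma\hat P^{-1}\Sigma\hat P^{-1}\big).
\]
The numbers $\cR,\cV,\cH,\cL$ do not depend on the state coordinates. \emph{In all proofs about policies we use coordinates in which $\hat P=I_m$.} Then
\begin{equation}\label{eq:norm}
\Sigma=A+A^\tp+W\succeq0,\qquad \cR=\Tr A+\tfrac12\Tr W=\tfrac12\Tr\Sigma,\qquad \cV=\Tr(\Sigma W\Sigma).
\end{equation}

\begin{theorem}\label{thm:first}
$\cH(\gamma)\ge\cR$.
\end{theorem}

We need a quantitative form of this bound. Fix a policy. Subtracting the effect of the controls, which the controller knows, leaves the uncontrolled state $z(t)$, with $dz=Az\,dt+dw$ and $z(0)=x(0)$. For a small step $s>0$, let $F=e^{As}$ and $z_i=z(is)$. Then $z_{i+1}=Fz_i+w_i$, where $w_i\sim\mathcal N(0,W_s)$ is independent of $\mathcal F_{is}$. For $i\ge1$ define
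\[
\cG_i=\sigma\big(\delta,c((i-1)s)\big),\qquad \hat z_i=\E[z_i|\cG_i],\qquad e_i=z_i-\hat z_i .
\]
Because of the one-step delay, the conditional density $\pi_i$ of $e_i$ given $\cG_i$ is a Gaussian convolution, so it is smooth and positive. Let $\sigma_i=\nabla\ln\pi_i(e_i)$. We write $H(\cG_j|\cG_i)$ for $H(c((j-1)s)|\cG_i)$.

\begin{lemma}\label{lem:disc}
Let a policy have cost at most $\gamma$ and entropy rate $r<\infty$, and let $\eta>0$. For every sufficiently small $s$ there are arbitrarily large $n$ such that
\begin{gather}
H(\cG_n|\cG_1)\le(r+\eta)ns,\qquad \frac1n\sum_{i=1}^n\E|e_i|_W^2\le\Tr W+\eta,\label{eq:disc1}\\
\frac1{2n}\sum_{i=2}^n\E|\sigma_i+e_i|_W^2\le r-\cR+\eta .\label{eq:disc2}
\end{gather}
Along these $n$, $\max_{1\le i\le n}|h(z_i|\cG_i)|=O(\ln n)$.
\end{lemma}
The proof is in Appendix~\ref{app:disc}. Theorem~\ref{thm:first} follows from \eqref{eq:disc2}. That inequality also shows that a policy with rate close to $\cR$ must keep its posterior close to $g$ in Fisher information.

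\section{Main Results}\label{sec:results}
\begin{definition}
A problem is \emph{$\kappa$-regular} if, in coordinates with $\hat P=I_m$,
\[
\|A\|\le\kappa,\qquad \kappa^{-1}I_m\preceq W\preceq\kappa I_m,\qquad \cR\ge m/\kappa .
\]
\end{definition}
The matrix $\Sigma$ may be singular, so the optimal sensor may ignore some modes. For a $\kappa$-regular problem, \eqref{eq:norm} gives $\|\Sigma\|\le3\kappa$ and $4m/\kappa^3\le\cV\le9\kappa^3m$. Define
\begin{equation}\label{eq:params}
\omega=\tfrac13\ln m,\qquad \tau=\Big(\frac{12\omega}{\cV}\Big)^{1/3},\qquad G=\frac{\cV\tau^2}{8}=\frac{3\omega}{2\tau}=\Big(\frac{\cV\ln^2m}{32}\Big)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$. As $m\to\infty$, uniformly over $\kappa$-regular problems,
\[
\cH(\gamma)=\cR+(1+o(1))\,G\qquad\text{and}\qquad \cL(\gamma)=\cR+(1+o(1))\,G .
\]
This rate is attained by a time-invariant prefix policy that transmits every $\tau$ seconds.
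\end{theorem}

\begin{theorem}\label{thm:factor}
For every problem of Section~\ref{sec:model}, in every dimension, $\cR\le\cH(\gamma)\le\cL(\gamma)\le10\,\cR$.
\end{theorem}

Regularity is automatic when many copies of one plant are controlled together.

\begin{corollary}
Take any problem of Section~\ref{sec:model} with $\cR>0$. For $k$ independent copies of the plant with a common encoder and total cost at most $k\gamma$, the minimum entropy rate and the minimum bitrate both equal
\[
k\cR+(1+o(1))\big(k\cV\ln^2k/32\big)^{1/3}\qquad(k\to\infty).
\]
\end{corollary}
\begin{proof}
The program \eqref{eq:sdp} for the $k$ copies is invariant under permuting the copies and changing their signs. Its unique minimizer is therefore $I_k\otimes\hat P$. Hence $\cR$ and $\cV$ are multiplied by $k$, and these problems are $\kappa$-regular for one fixed $\kappa$.
\end{proof}

Theorem~\ref{thm:main} also covers fully coupled plants. Suppose that $A$, $W^{\pm1}$ and $\Theta^{\pm1}$ have bounded norms, and that $(\gamma-\Tr(WS))/m$ is a sufficiently small constant. Then the matrix inequality in \eqref{eq:sdp} is inactive, $\hat P\Theta\hat P$ is a multiple of $W$, and the family is regular. For example, let $A=0$, $B=W=Q=\Phi=I_m$ and $\gamma=m(1+\rho)$ with $\rho>0$. Then the minimum rate and the period are
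\[
\frac1\rho\left[\frac m2+(1+o(1))\Big(\frac{m\ln^2m}{32}\Big)^{1/3}\right]\qquad\text{and}\qquad \tau=\rho\Big(\frac{4\ln m}{m}\Big)^{1/3}.
\]

\section{Upper Bounds (Achievability)}\label{sec:ach}
\subsection{Key ingredients}
We replace the uniform quantizer of \cite{CTH} by an exact simulation of a Gaussian test channel. Let $P^-\succ0$ and $\Gamma\succeq0$ satisfy $P^+:=P^--\Gamma\succ0$. Put $J=\Gamma(P^-)^{-1}$ and $V=\Gamma-J\Gamma$. The test channel maps $e$ to $\hat e\sim\mathcal N(Je,V)$. Let $\imath=\imath(e,\hat e)$ be the log density of $\mathcal N(Je,V)$ with respect to $\mathcal N(0,\Gamma)$. Both laws are nondegenerate on the range of $\Gamma$, and $\imath$ is a quadratic form plus a constant.

If $e\sim\mathcal N(0,P^-)$, then $\hat e\sim\mathcal N(0,\Gamma)$ and $e-\hat e\sim\mathcal N(0,P^+)$. In that case
\begin{equation}\label{eq:info}
\E\imath=I_*:=\tfrac12\ln\frac{\det P^-}{\det P^+},\qquad \operatorname{Var}\imath\le2I_* .
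\end{equation}
To see the variance bound, pass to canonical coordinates. A scalar pair with correlation $\varrho$ contributes $-\frac12\ln(1-\varrho^2)$ to the mean and $\varrho^2$ to the variance.

The next lemma is a form of the Poisson functional representation \cite{LEG,LA}, with the half-logarithmic overhead of \cite{SW}.

\begin{lemma}\label{lem:code}
Using a dither independent of $e$, the test channel can be simulated exactly by sending one positive integer. There are two fixed prefix codes for this integer whose lengths $\ell_1,\ell_2$ satisfy, for every input with finite second moment,
\begin{align}
(\ln2)\,\E\ell_1&\le\E\imath+\frac{\E|\imath-I_*|}{\sqrt{1+I_*}}+\tfrac12\ln(1+I_*)+7,\label{eq:code1}\\
(\ln2)\,\E\ell_2&\le2\,\E\imath+3\ln2 .\label{eq:code2}
\end{align}
\end{lemma}
\begin{proof}
The dither is a unit-rate Poisson process $T_1<T_2<\cdots$ with independent marks $\hat e_k\sim\mathcal N(0,\Gamma)$. The encoder sends the index $k$ that minimizes $T_k\exp(-\imath(e,\hat e_k))$, and $\hat e=\hat e_k$.

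Given $e$, the rescaled points form a unit-rate Poisson process with marks $\mathcal N(Je,V)$. So $\hat e$ has the right law, and the minimum is a unit exponential variable independent of $\hat e$. Given the selected point, $k-1$ is Poisson with mean at most $T_k$. Hence
\[
\E[k-1\,|\,e,\hat e]\le\exp(\imath).
\]
Also $\E\exp(-\imath)=1$, which implies $\E\imath_+\le\E\imath+1$.

For integers $j\ge0$, let $p_j$ be the geometric law on the positive integers with ratio $\exp(-\exp(-j))$. Then $-\ln p_j(k)\le j+\ln2+(k-1)\exp(-j)$. Mix these laws with weights proportional to $\exp(-|j-I_*|/\sqrt{1+I_*})$; the normalizing constant is at most $4\sqrt{1+I_*}$. Use a Shannon code for the mixture. Bounding the mixture below by its term $j=\lceil\imath_+\rceil$ gives \eqref{eq:code1}, with the constant $4+4\ln2<7$.

For \eqref{eq:code2}, use the Elias gamma code, for which $\ell_2\le2\log_2k+1$. By Jensen's inequality, $\E\ln k\le\E\imath+\E\ln(1+\exp(-\imath))\le\E\imath+\ln2$.
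\end{proof}

Both of our policies have the following architecture. The two ends keep an estimate $\hat x$, with $\hat x(0)=0$, and the control is $u=K\hat x$. Between transmissions, $\dot{\hat x}=A\hat x+Bu$. At a transmission, the encoder applies Lemma~\ref{lem:code} to $e=x-\hat x$ with a fresh dither, and both ends add $\hat e$ to $\hat x$. By \eqref{eq:square}, the cost is at most $\gamma$ if the time average of $\E ee^\tp$ converges to $\hat P=I_m$.

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
Let $\mathcal A(Z)=AZ+ZA^\tp$, and let $B_j$ be the Bernoulli polynomials. For $0\le t\le\tau$ define
\[
\Xi(t)=\sum_{j\ge1}\frac{\tau^j}{j!}B_j(t/\tau)\,\mathcal A^{j-1}(\Sigma),\qquad P(t)=I_m+\Xi(t).
\]
We have $|B_j|/j!\le4(2\pi)^{-j}$ on $[0,1]$, $\|\mathcal A\|\le2\kappa$, and $\tau\to0$. So for large $m$ the series converges, and $\Xi(t)=(t-\tau/2)\Sigma+O(\tau^2)$ in operator norm. The standard identities for $B_j$ give
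\[
\dot P=AP+PA^\tp+W,\qquad P(\tau)-P(0)=\tau\Sigma,\qquad \int_0^\tau\Xi\,dt=0 .
\]

Transmit every $\tau$ seconds, with $P^-=P(\tau)$, $\Gamma=\tau\Sigma$ and the first code. The error is zero-mean Gaussian at all times. Its covariance just before transmissions obeys a recursion $Z\mapsto YZY^\tp+Y_0$ with $Y_0\succ0$, and $P^-\succ0$ is a fixed point. By Lyapunov's theorem, $Y$ has spectral radius less than one. The error covariance therefore converges to the periodic solution $P(\cdot)$, whose time average is $I_m$. The cost constraint holds.

Expanding $P^{-1}=I_m-\Xi+\Xi^2+O(\tau^3)$, we obtain
\[
I_*=\frac12\int_0^\tau\Tr(P^{-1}\dot P)\,dt=\tau\Tr A+\frac12\int_0^\tau\Tr(WP^{-1})\,dt=\tau\cR+\frac{\cV\tau^3}{24}+O(m\tau^4).
\]
For Gaussian inputs, the right side of \eqref{eq:code1} is continuous in the covariance. By \eqref{eq:info}, the bitrate is therefore at most $\big(I_*+\frac12\ln(1+I_*)+9\big)/\tau$. Since $I_*$ has order $m\tau$, we have $\frac12\ln(1+I_*)=\omega+O(\ln\ln m)$. Also $m\tau^3=O(\ln m)$. The bitrate is thus at most
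\[
\cR+\frac{\cV\tau^2}{24}+\frac{\omega}{\tau}+o(G)=\cR+G+o(G).
\]

\subsection{Proof of Theorem~\ref{thm:factor}}
Only the last inequality remains. Suppose first that $\cR>0$. Transmit at the points of a Poisson process of rate $\mu=\frac52\cR$ contained in the dither. Use $P^-=I_m$, $\Gamma=\Sigma/\mu$ and the second code. Since $\Tr\Gamma=\frac45$, we have $P^+\succ0$ and $I_*\le\frac12\ln5$. The matrix $Z=\E ee^\tp$ obeys
\[
\dot Z=AZ+ZA^\tp+W+\mu\big[(I_m-J)Z(I_m-J)^\tp+V-Z\big],
\]
and $Z=I_m$ is an equilibrium. The linear part of this equation generates an order-preserving semigroup, and it maps $I_m$ to $-W-\mu V\prec0$. That semigroup therefore decays exponentially, so $Z\to I_m$ and the cost constraint holds.

The error just before a Poisson point at time $t$ has second moment $Z(t)$, and $\E\imath$ is an affine function of this matrix. By \eqref{eq:code2}, the bitrate is at most
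\[
\mu(2I_*+3\ln2)\le\tfrac52(\ln40)\,\cR<10\,\cR .
\]
If $\cR=0$, then $\Sigma=0$, and the same argument with $\mu=0$ shows that no transmission is needed.

\section{A Matching Converse}\label{sec:conv}
\subsection{Overview}
Call a large jump of the controller's estimate a \emph{correction}. The proof has three parts.

First, between corrections a certain quadratic function of the error grows at a fixed speed. If corrections are rare, this function makes long excursions, and these cost rate. This yields the term $\cV\tau^2/24$.

Second, a correction of length $\beta$ places the state where the previous log posterior has slope about $\beta$. A discrete message can then be efficient only if it confines the state to a layer of thickness about $1/\beta$. That precision is useless for control and costs $\ln\beta$. For $\beta$ of order $m^{1/3}$, this is about $\omega$.

Third, many thin directions are present at once, and we must not charge twice for the same one. We therefore blur the state with auxiliary noise along each direction as we charge for it. The blur reveals about $\omega$ nats of hidden entropy but adds only a constant to the squared error.

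\subsection{Key ingredients}
We use the Gaussian logarithmic Sobolev inequality $D(\pi)\le\frac12\cJ(\pi)$ \cite{Gross} and two consequences of small relative entropy.

\begin{lemma}\label{lem:dv}
Let $\xi$ have conditional density $\pi$ given a $\sigma$-algebra $\cG$, and put $\bar D=\E D(\pi)$. If $a$ is $\cG$-measurable with $|a|\le1$, $N$ is a fixed symmetric matrix, and $m\ge64$, then
\begin{align}
\E(a^\tp\xi)^2&\le4\bar D+2,\label{eq:lin}\\
\E|\xi^\tp N\xi-\Tr N|&\le\|N\|\big(m^{1/3}(\bar D+1)+2m^{2/3}\big).\label{eq:quad}
\end{align}
\end{lemma}
\begin{proof}
Apply $\int\pi f\le D(\pi)+\ln\int g\exp f$ conditionally on $\cG$. For $f=(a^\tp x)^2/4$, the last term is at most $\frac12\ln2$. For $f=\lambda|x^\tp Nx-\Tr N|$ with $\|N\|\le1$ and $\lambda=m^{-1/3}\le\frac14$, it is at most $\ln2+2\lambda^2m$.
\end{proof}

A posterior may be rough. The next lemma, proved in Appendix~\ref{app:smooth}, replaces its logarithm by a semiconvex function. Semiconvexity under Gaussian smoothing is a known tool; see, for example, \cite{EL}.

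\begin{lemma}\label{lem:smooth}
Let $\xi$ have a smooth positive density $\pi$ with finite second moment and $\cJ=\cJ(\pi)<\infty$. For $0<t\le\frac12$ there is a smooth function $U$ with
\[
\E|\ln\pi(\xi)-U(\xi)|\le t\cJ+2,\qquad \E|\nabla U(\xi)+\xi|^2\le\cJ,\qquad \nabla^2U\succeq-t^{-1}I_m .
\]
\end{lemma}

The following lemma is the core of the converse. The variable $M$ in it is an arbitrary discrete message about a segment of the state path.

\begin{lemma}\label{lem:thin}
Let $\xi$ be as in Lemma~\ref{lem:smooth}. Let $z'=(z'_0,\dots,z'_b)$ satisfy $z_0'=\hat z+\xi$ and $z'_{i+1}=Fz'_i+w_i$, where $\hat z$ is constant and the $w_i\sim\mathcal N(0,W_s)$ are independent of each other and of $\xi$. Let $M$ be a discrete random variable of finite entropy, and let $\theta=\theta(M)$ be a unit vector or zero. Let $\zeta$ be uniform on $[-1,1]$ and independent of $(z',M)$. Put
\[
\tilde z_i=z'_i+\zeta F^i\theta,\qquad \Omega=I(\zeta;\tilde z\,|M)+H(M|z').
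\]
Then, for $\beta\ge8$ and $0<L<\beta/2$,
\begin{equation}\label{eq:thin}
\PP[\theta^\tp\xi\ge2\beta]\le\frac{\Omega+\ln2}{\ln(\beta/(2L))}+\frac{\Omega+4+4\cJ/\beta}{L}+\frac{\cJ}{\beta^2}.
\end{equation}
\end{lemma}
\begin{proof}
We estimate $\zeta$ from $(\tilde z,M)$. The first step is to estimate $\ln\pi(\xi)$.

Let $f(\cdot|M)$ and $\tilde f(\cdot|M)$ be the conditional densities of $z'$ and $\tilde z$. Let $\Pi(z')$ be the product of the $b$ Gaussian transition densities. The shift $\zeta F^i\theta$ solves the noiseless dynamics, so $\Pi(\tilde z)=\Pi(z')$. Bayes' rule, $f(z'|M)=\pi(\xi)\Pi(z')\PP(M|z')/\PP(M)$, then gives
\[
\ln\pi(\xi)=\Psi+Y_1+Y_2,
\]
where
\[
\Psi=\ln\frac{\tilde f(\tilde z|M)\,\PP(M)}{\Pi(\tilde z)},\qquad Y_1=\ln\frac{f(z'|M)}{\tilde f(\tilde z|M)},\qquad Y_2=-\ln\PP(M|z').
\]
Here $\Psi$ is a function of $(\tilde z,M)$. The variable $Y_2$ is nonnegative with mean $H(M|z')$. The variable $Y_1$ has mean $h(\tilde z|M)-h(z'|M)=I(\zeta;\tilde z|M)$. Integrating over $z'$ for fixed $(\zeta,M)$ shows that $\E\exp(-Y_1)\le1$, so $\E|Y_1|\le\E Y_1+2$. Take $U$ from Lemma~\ref{lem:smooth} with $t=4/\beta$. Then
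\begin{equation}\label{eq:psi}
\E|U(\xi)-\Psi|\le\Omega+4+4\cJ/\beta .
\end{equation}

Let $\tilde\xi=\tilde z_0-\hat z=\xi+\zeta\theta$ and $U_0(\alpha)=U(\tilde\xi-\alpha\theta)$. The set
\[
\mathcal S=\{\alpha\in[-1,1]:\ |U_0(\alpha)-\Psi|\le L,\ \ U_0'(\alpha)\ge\beta\}
\]
is determined by $(\tilde z,M)$. Suppose that $\alpha_1<\alpha_2$ both lie in $\mathcal S$. Since $U_0''\ge-\beta/4$, we have $U_0'\ge\beta/2$ on $[\alpha_1,\alpha_2]$. Hence $\beta(\alpha_2-\alpha_1)/2\le2L$. So an independent copy of $\zeta$ lies in $\mathcal S$ with probability at most $2L/\beta$. Data processing for relative entropy now gives
\begin{equation}\label{eq:fano}
\Omega\ge I(\zeta;\tilde z,M)\ge\PP[\zeta\in\mathcal S]\,\ln\frac{\beta}{2L}-\ln2 .
\end{equation}

Finally, $U_0(\zeta)=U(\xi)$ and $U_0'(\zeta)=\theta^\tp\xi-\theta^\tp(\nabla U(\xi)+\xi)$. Thus $\zeta\in\mathcal S$ whenever
\[
\theta^\tp\xi\ge2\beta,\qquad |U(\xi)-\Psi|\le L,\qquad |\nabla U(\xi)+\xi|\le\beta .
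\]
Apply Markov's inequality to the last two conditions, using \eqref{eq:psi} and Lemma~\ref{lem:smooth}, and combine the result with \eqref{eq:fano}.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
Fix $\kappa$, and fix $\epsilon\in(0,1)$ with $1/\epsilon$ an integer. Below, $C$ denotes constants that depend only on $\kappa$. The notation $o(\cdot)$ refers to $m\to\infty$ with $\kappa$ and $\epsilon$ fixed, uniformly over problems and policies.

Consider a policy with cost at most $\gamma$ and entropy rate $r$. We may assume that $r\le\cR+G$. We will show that
\begin{equation}\label{eq:goal}
r\ge\cR+G-C\epsilon G-o(G).
\end{equation}
Since $\epsilon$ is arbitrary, this completes the proof of the theorem. Put $d=\epsilon\tau$. We use the following consequences of \eqref{eq:params}:
\begin{equation}\label{eq:orders}
m\tau^2\le CG\le Cm^{1/3}\ln^{2/3}m,\qquad Gd=\tfrac32\epsilon\omega,\qquad 1/d=o(G),\qquad G+m^{2/3}=o(md).
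\end{equation}

\subsubsection{Blocks and frames}
Apply Lemma~\ref{lem:disc} with $\eta=\frac12$ and $s=d/b$. With the problem and policy fixed, we take the integer $b$ large and then $n$ large. Errors that vanish in this order of limits can be made as small as we wish.

A \emph{block} consists of $b$ steps and lasts $d$ seconds. A \emph{frame} consists of $n_{\rm f}=\lceil1/(\epsilon d)\rceil$ blocks, and for large $m$ it lasts between $1/\epsilon$ and $2/\epsilon$ seconds. Start the first frame at an index $i_0\in\{2,\dots,n_{\rm f}b+1\}$ and keep all complete frames up to index $n$. Only a vanishing fraction of the steps is discarded.

Within each block we relabel the indices as $0,\dots,b$. We write $\av{\cdot}$ for the average over blocks, and $\avv{\cdot}$ for the average over blocks and over $0\le i<b$. Let $\cJ_i=\E\cJ(\pi_i)=\E|\sigma_i+e_i|^2$. Lemma~\ref{lem:disc} gives
\begin{equation}\label{eq:basic}
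\av{H(\cG_b|\cG_0)}\le(r+1)d,\qquad \avv{\E|e_i|_W^2}\le\Tr W+1,\qquad \avv{\cJ_i}\le CG .
\end{equation}
By Markov's inequality applied to a uniformly chosen $i_0$, we can choose $i_0$ so that also
\begin{equation}\label{eq:offset}
\av{\cJ_0+\cJ_b}\le CG,\qquad\text{and the average of $\cJ_b$ over the last blocks of frames is at most $CG$.}
\end{equation}
Lemma~\ref{lem:dv} applies to $e_i$ with $\bar D\le\cJ_i/2$. In particular, $\av{\E|e_0|^2}\le Cm$.

\subsubsection{The error between corrections}
Within a block, put
\[
\Delta_i=\hat z_i-F^i\hat z_0,\qquad \bar w_i=z_i-F^iz_0 .
\]
The vector $\Delta_i$ is $\cG_i$-measurable. The vector $\bar w_i\sim\mathcal N(0,W_{is})$ is independent of everything up to the start of the block. They satisfy
\begin{equation}\label{eq:err}
e_i+\Delta_i=F^ie_0+\bar w_i .
\end{equation}
Call the block \emph{active} if $|\Delta_b|^2\ge m^{2/3}$, and let $p=\av{\PP[\text{active}]}$. Define
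\[
N=\tfrac12(\Sigma W+W\Sigma),\qquad q(e)=e^\tp Ne-\Tr N,\qquad y=q(e_0)/\cV .
\]
Let $\psi$ be the function with $\psi(-\infty)=0$ and
\[
\psi'(y)=\frac{\cV}{2}\Big(\frac{\tau^2}{4}-y^2\Big)_+ .
\]
By \eqref{eq:params}, $0\le\psi\le\omega$ and $0\le\psi'\le G$. Moreover, $\psi'$ has Lipschitz constant $4G/\tau$.

\begin{lemma}\label{lem:saw}
We have $\avv{\E|q(e_i)-q(e_0)|}\le Cmd$ and
\[
\omega p/d\ge\av{\E\psi'(y)}-C\epsilon G-o(G).
\]
\end{lemma}
\begin{proof}
Since $\E[e_b|\cG_b]=0$, \eqref{eq:err} gives
\[
\E|\Delta_b|^2=\E|F^be_0|^2+\Tr W_d-\E|e_b|^2\le(1+Cd)\,\E|e_0|^2+Cmd-\E|e_b|^2 .
\]
The difference $\E|e_0|^2-\E|e_b|^2$ telescopes over blocks, so $\av{\E|\Delta_b|^2}\le Cmd$. Also $\Delta_i=F^{i-b}\E[\Delta_b|\cG_i]$, so $\E|\Delta_i|^2\le C\,\E|\Delta_b|^2$.

Define $R_i$ by
\begin{equation}\label{eq:q}
q(e_i)=q(e_0)+\cV is-\Delta_i^\tp N\Delta_i+R_i .
\end{equation}
By \eqref{eq:err},
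\[
R_i=e_0^\tp\big((F^i)^\tp NF^i-N\big)e_0+\bar w_i^\tp N\bar w_i-\cV is+2\bar w_i^\tp NF^ie_0-2\Delta_i^\tp Ne_i .
\]
In operator norm, $(F^i)^\tp NF^i-N=is(A^\tp N+NA)+O(d^2)$ and $W_{is}=isW+O(d^2)$. Furthermore,
\[
\Tr(A^\tp N+NA)+\Tr(NW)=\Tr(N\Sigma)=\cV .
\]
Apply \eqref{eq:quad} to the first term of $R_i$. The second term has standard deviation at most $Cd\sqrt m$. Bound the fourth term by independence, and the last by \eqref{eq:lin} and Cauchy--Schwarz. This gives
\[
\E|R_i|\le C\Big[d\big(m^{1/3}\cJ_0+m^{2/3}\big)+d^2\big(m+\E|e_0|^2\big)+\sqrt{d\,\E|e_0|^2}+\sqrt{(1+\cJ_i)\,\E|\Delta_b|^2}\,\Big].
\]
By \eqref{eq:orders}--\eqref{eq:offset} and Cauchy--Schwarz, both $\avv{\E|R_i|}$ and $\av{\E|R_b|}$ are $o(md)$. The first claim follows from \eqref{eq:q}.

Let $y^+=q(e_b)/\cV$, which is the value of $y$ in the next block. On an inactive block, $|y^+-y-d|\le(Cm^{2/3}+|R_b|)/\cV$. The average of this bound is $o(d)$. On an active block, $\psi$ decreases by at most $\omega$. In both cases,
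\[
\psi(y^+)-\psi(y)\ge d\,\psi'(y)-2\epsilon Gd-G|y^+-y-d|\,1_{\rm inactive}-(\omega+Gd)\,1_{\rm active}.
\]
The left side telescopes and $\psi$ is bounded. Averaging and using $Gd=\frac32\epsilon\omega$, we get
\[
(1+\tfrac32\epsilon)\,\omega p/d\ge\av{\E\psi'(y)}-2\epsilon G-o(G).
\]
Since $\psi'\le G$, the second claim follows.
\end{proof}

\subsubsection{The blurred state}
The following construction is used only in the analysis; it does not alter the policy. In each block let
\[
\theta=F^{-b}\Delta_b/|F^{-b}\Delta_b|\ \ \text{if the block is active},\qquad \theta=0\ \ \text{otherwise}.
\]
Give each block its own uniform variable $\zeta$ on $[-1,1]$, independent of everything else. Each block also has an \emph{offset} $v$. It is zero in the first block of a frame, and within a frame the next block's offset is $F^b(v+\zeta\theta)$. Define
\[
z_i'=z_i+F^iv,\qquad \tilde z_i=z_i'+\zeta F^i\theta\qquad(0\le i\le b).
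\]
Thus, within a frame, $\tilde z_b$ is the next block's $z_0'$.

The offset is a combination of earlier $\zeta$'s with $\cG_0$-measurable coefficients. Given $\cG_0$, it is therefore independent of the state path and the transcript. Given the state path, the transcript and the dither, both $v$ and $v+\zeta\theta$ have mean zero. Finally,
\begin{equation}\label{eq:v}
\E|F^iv|^2\le\E|F^i(v+\zeta\theta)|^2\le n_{\rm f}\exp(4\kappa/\epsilon)=o(G).
\end{equation}

Let $\phi$ be a point of $\{-\tau/2,\,-\tau/2+d,\,\dots,\,\tau/2\}$ nearest to $y$. Considering the cases $|y|\le\tau/2$ and $|y|>\tau/2$ separately gives
\begin{equation}\label{eq:phi}
\cV\big(\phi y-\tfrac12\phi^2\big)\ge G-\psi'(y)-\epsilon^2G .
\end{equation}
Let $M$ be the pair consisting of $\phi$ and the transcript that defines $\cG_b$. Then
\begin{equation}\label{eq:HM}
H(M|\cG_0)\le H(\cG_b|\cG_0)+\ln(1+1/\epsilon).
\end{equation}
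Put $\Omega=I(\zeta;\tilde z\,|M,\cG_0)+H(M|z',\cG_0)$. The next lemma shows that the rate must pay for $\Omega$ in addition to the excursions of $y$.

\begin{lemma}\label{lem:budget}
$r\ge\cR+G-\av{\E\psi'(y)}+\av{\Omega}/d-C\epsilon G-o(G)$.
\end{lemma}
\begin{proof}
Consider one block. We have $H(M|\cG_0)=I(z';M|\cG_0)+H(M|z',\cG_0)$ and
\[
h(\tilde z|M,\cG_0)=h(z'|M,\cG_0)+I(\zeta;\tilde z|M,\cG_0).
\]
The noises $w_0,\dots,w_{b-1}$ are independent of $(z_0',\cG_0)$. Hence
\begin{equation}\label{eq:ident}
H(M|\cG_0)=h(z_0'|\cG_0)+b\,h(w_0)-h(\tilde z|M,\cG_0)+\Omega .
\end{equation}

We bound $h(\tilde z|M,\cG_0)$ by running the path backward. Let $\Lambda=I_m-\phi\Sigma$, which is positive definite for large $m$, and let $Z=F\Lambda^{-1}F^\tp+W_s$. Let $g_i$ and $g_i^+$ be the densities of $\mathcal N(\hat z_i,\Lambda^{-1})$ and $\mathcal N(F\hat z_i,Z)$. Both are determined by $(M,\cG_0)$. If $f_s(x'|x)$ is the one-step transition density, then $g_i(x)f_s(x'|x)/g_i^+(x')$ is a probability density in $x$.

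Bound $h(\tilde z_i|\tilde z_{i+1},M,\cG_0)$ by the cross entropy with respect to this density. Since $\tilde z_{i+1}-F\tilde z_i=w_i$, we have $-\E\ln f_s(\tilde z_{i+1}|\tilde z_i)=h(w_0)$. The chain rule and \eqref{eq:ident} therefore give
\begin{equation}\label{eq:block}
H(M|\cG_0)\ge h(z_0'|\cG_0)-h(\tilde z_b|\cG_b)+\Omega+\sum_{i=0}^{b-1}\E\ln\frac{g_i(\tilde z_i)}{g_i^+(\tilde z_{i+1})}.
\end{equation}

We next evaluate the sum. Put $\tilde e_i=\tilde z_i-\hat z_i=e_i+F^i(v+\zeta\theta)$. The logarithm in \eqref{eq:block} equals
\[
\tfrac12\ln\det(Z\Lambda)-\tfrac12|\tilde e_i|_\Lambda^2+\tfrac12|F\tilde e_i+w_i|^2_{Z^{-1}} .
\]
The cross term between $\tilde e_i$ and $w_i$ has mean zero. Indeed, $w_i$ is independent of $(e_i,\phi)$, and $v+\zeta\theta$ has conditional mean zero. Since $Z=F(\Lambda^{-1}+sW+O(s^2))F^\tp$,
\[
\E\ln\frac{g_i(\tilde z_i)}{g_i^+(\tilde z_{i+1})}=s\,\E\Big[\Tr A+\Tr(W\Lambda)-\tfrac12|\Lambda\tilde e_i|_W^2\Big]+O(s^2)\big(1+\E|\tilde e_i|^2\big).
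\]
The constant in the last term may depend on $m$. This is harmless, because $s$ is chosen after $m$.

By \eqref{eq:v} and the conditional centering of $v+\zeta\theta$, replacing $\tilde e_i$ by $e_i$ changes the expected bracket by $o(G)$. By \eqref{eq:norm}, the bracket then becomes
\[
\cR+\tfrac12\big(\Tr W-|e_i|_W^2\big)+\phi\,q(e_i)-\tfrac12\phi^2|\Sigma e_i|_W^2 .
\]
We average over $i$ and over blocks, recalling that $|\phi|\le\tau/2$.
\begin{itemize}
\item The second term has average at least $-\frac12$, by \eqref{eq:basic}.
\item Replacing $q(e_i)$ by $\cV y$ costs at most $C\tau md\le C\epsilon G$, by Lemma~\ref{lem:saw}.
\item Replacing $|\Sigma e_i|_W^2$ by $\cV$ costs $\tau^2o(m)=o(G)$, by \eqref{eq:quad}.
\end{itemize}
By \eqref{eq:phi}, the sum in \eqref{eq:block}, divided by $d$, thus has average at least
\begin{equation}\label{eq:sum}
\cR+G-\av{\E\psi'(y)}-C\epsilon G-o(G).
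\end{equation}

It remains to treat the differential entropies in \eqref{eq:block}. They telescope within a frame, and $z_0'=z_0$ at the start of a frame. At the end of a frame, the cross entropy with respect to $g$ gives
\[
h(\tilde z_b|\cG_b)\le\tfrac m2\ln(2\pi)+\tfrac12\E|\tilde e_b|^2=h(z_b|\cG_b)+\E D(\pi_b)+\tfrac12\E|F^b(v+\zeta\theta)|^2 .
\]
By \eqref{eq:offset} and \eqref{eq:v}, the last two terms have average at most $CG$ per frame. This is at most $C\epsilon G$ per second. The remaining entropies telescope across frames, leaving $O(\ln n)$ by Lemma~\ref{lem:disc}.

Finally, \eqref{eq:basic} and \eqref{eq:HM} give $\av{H(M|\cG_0)}/d\le r+o(G)$. Combining this with \eqref{eq:block} and \eqref{eq:sum} proves the lemma.
\end{proof}

\subsubsection{The price of a correction}
\begin{lemma}\label{lem:price}
$\av{\Omega}\ge\omega p-o(\omega)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:thin} conditionally on $\cG_0$, with
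\[
\xi=z_0'-\hat z_0=e_0+v,\qquad \beta=m^{1/3}/8,\qquad L=\ln^2m .
\]
Let $\pi$ be the conditional density of $\xi$. Since $e_0$ and $v$ are conditionally independent, $\nabla\ln\pi(\xi)=\E[\sigma_0|\xi,\cG_0]$. Hence
\[
\nabla\ln\pi(\xi)+\xi=\E[\sigma_0+e_0+v\,|\,\xi,\cG_0],\qquad \E\cJ(\pi)\le\cJ_0+\E|v|^2 .
\]
The last quantity has average at most $CG$. The right side of \eqref{eq:thin} is affine in $\Omega$ and $\cJ$, so it can be averaged over $\cG_0$ and over blocks. Since $G/\beta=o(L)$, $\omega=o(L)$ and $\ln(\beta/(2L))=(1-o(1))\omega$, we obtain
\begin{equation}\label{eq:avthin}
\av{\PP[\theta^\tp\xi\ge2\beta]}\le(1+o(1))\av{\Omega}/\omega+o(1).
\end{equation}

We now compare the event in \eqref{eq:avthin} with activity. On an active block, \eqref{eq:err} gives
\[
\theta^\tp\xi=|F^{-b}\Delta_b|+Y,\qquad Y=\theta^\tp\big[F^{-b}e_b-F^{-b}\bar w_b+v\big],
\]
and $|F^{-b}\Delta_b|\ge4\beta$ for large $m$. The vector $\theta$ is $\cG_b$-measurable, so \eqref{eq:lin} applies to $e_b$. It also applies to the standard normal vector $W_d^{-1/2}\bar w_b$. That vector is independent of $\cG_0$, so its value of $\bar D$ given $\cG_b$ is a mutual information bounded by $H(\cG_b|\cG_0)$. Therefore
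\[
\E Y^2\le C\big[1+\cJ_b+d\,H(\cG_b|\cG_0)+\E|v|^2\big].
\]
Since $r\le Cm$ and $md^2\le CG$, we have $\av{\E Y^2}\le CG=o(\beta^2)$. Chebyshev's inequality gives
\[
p\le\av{\PP[\theta^\tp\xi\ge2\beta]}+o(1).
\]
Together with \eqref{eq:avthin} and $p\le1$, this proves the lemma.
\end{proof}

Since $\omega/d=2G/(3\epsilon)$, Lemmas~\ref{lem:price} and~\ref{lem:saw} give
\[
\av{\Omega}/d\ge\omega p/d-o(G)\ge\av{\E\psi'(y)}-C\epsilon G-o(G).
\]
Substituting this in Lemma~\ref{lem:budget} yields \eqref{eq:goal}. \hfill$\square$

\section{Conclusion}
We determined the minimum rate of continuous-time LQG control to second order for regular plants of large dimension, and to within a factor of ten without any regularity assumption. In the regular case the excess over DI follows a cube-root law. Once timing is paid for, neither event triggering nor time-varying coding improves on a fixed prefix code used periodically, to this order.

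Several questions remain. The $o(1)$ term in our proof decays slowly, so Theorem~\ref{thm:main} is not a numerical guarantee at moderate dimension. The exact rate in a fixed dimension is still unknown, even for a scalar plant. Our encoder uses shared randomness and searches a codebook whose size is exponential in the message length, and an efficient encoder with the same second-order rate would be valuable. Finally, plants with widely separated time scales are not covered by a fixed $\kappa$, and they may call for several transmission periods at once.

\appendix[Proofs of Technical Lemmas]
\subsection{The minimizer of \eqref{eq:sdp}}\label{app:min}
Small multiples of $I_m$ are feasible. Suppose that the feasible set were unbounded. Normalizing and passing to a limit would give $Z\succeq0$ with $Z\ne0$, $AZ+ZA^\tp\succeq0$ and $KZ=0$. With $A_K=A+BK$, the matrix $e^{A_Kt}Ze^{A_K^\tp t}$ would then be nondecreasing in $t$. This is impossible because $A_K$ is stable.

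The objective is strictly convex and tends to infinity as $P$ approaches a singular matrix. So the minimizer exists and is unique.

\subsection{Proof of Lemma~\ref{lem:disc}}\label{app:disc}
Let $P(t)$ be the covariance of $x(t)-\E[x(t)|\delta,c(t)]$. It is unchanged if $x$ is replaced by $z$. Predicting from time $t$ shows that
\begin{equation}\label{eq:pred}
P(t+t')\preceq e^{At'}P(t)e^{A^\tp t'}+W_{t'}\qquad(t'\ge0).
\end{equation}
Since $Q\succ0$ and the cost is finite, there are times $T_k\to\infty$ along which $\E|x(T_k)|^2$ is bounded and $T_k^{-1}\int_0^{T_k}P(t)\,dt$ converges to some $\bar P\succeq0$.

We have $\E|u-Kx|_\Phi^2\ge\Tr(\Theta P(t))$, so \eqref{eq:square} gives $\Tr(\Theta\bar P)+\Tr(WS)\le\gamma$. Averaging \eqref{eq:pred} over $t$ gives $\bar P\preceq e^{At'}\bar Pe^{A^\tp t'}+W_{t'}$. Letting $t'\to0$ then gives $A\bar P+\bar PA^\tp+W\succeq0$. Thus $I_m+\alpha(\bar P-I_m)$ is feasible in \eqref{eq:sdp} for $0\le\alpha<1$. The objective is minimal at $\alpha=0$, and differentiating there gives
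\[
\Tr(W\bar P)\le\Tr W .
\]

Take $n=\lfloor T_k/s\rfloor$. The first bound in \eqref{eq:disc1} follows from the definition of $r$. For $i\ge2$ and $t\in[(i-2)s,(i-1)s]$, the $\sigma$-algebra $\cG_i$ contains $\sigma(\delta,c(t))$. Predicting from time $t$ gives
\[
\E|e_i|_W^2\le(1+O(s))\Tr(WP(t))+O(s).
\]
Averaging over $t$ and $i$ proves the second bound in \eqref{eq:disc1}. In particular, $\E|e_i|^2=O(n)$ for $i\le n$. The Gaussian entropy bound then gives $h(w_0)\le h(z_i|\cG_i)\le O(\ln n)$.

For \eqref{eq:disc2}, note that $w_{i-1}$ is independent of $(z_{i-1},\cG_i)$. Hence
\begin{align*}
H(\cG_i|\cG_{i-1})&\ge h(z_{i-1}|\cG_{i-1})-h(z_{i-1}|\cG_i),\\
h(z_i|\cG_i)&=h(z_{i-1}|\cG_i)+s\Tr A+I(w_{i-1};z_i|\cG_i).
\end{align*}
Differentiating the Gaussian convolution gives $\E[w_{i-1}|z_i,\cG_i]=-W_s\sigma_i$. A law with mean $a$ has relative entropy at least $\frac12|a|^2_{W_s^{-1}}$ with respect to $\mathcal N(0,W_s)$. So the mutual information above is at least $\frac12\E|\sigma_i|_{W_s}^2$. Summing over $i$ and using $W_s\succeq s(1-O(s))W$, we get
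\[
\frac1{2n}\sum_{i=2}^n\E|\sigma_i|_W^2\le r-\Tr A+\eta'
\]
for any $\eta'>0$, when $s$ is small and $k$ is large. The formula for $\sigma_i$ also gives $\E\sigma_ie_i^\tp=-I_m$, so
\[
\E|\sigma_i+e_i|_W^2=\E|\sigma_i|_W^2-2\Tr W+\E|e_i|_W^2 .
\]
Combining these two displays with \eqref{eq:disc1}, for a smaller $\eta$, proves \eqref{eq:disc2}.

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Let $\xi_t=e^{-t}\xi+\sqrt{1-e^{-2t}}\,\xi'$, where $\xi'$ is an independent standard normal vector. Let $\mathsf T_t$ be the corresponding Ornstein--Uhlenbeck semigroup, and put $f=\pi/g$. We use the following standard facts \cite{BGL}:
\begin{itemize}
\item $\xi_t$ has density $\pi_t=g\,\mathsf T_tf$;
\item $\mathsf T_t$ preserves integrals against $g$, and $\nabla\mathsf T_t=e^{-t}\mathsf T_t\nabla$;
\item $\cJ(\pi_t)\le\cJ(\pi)$ and $D(\pi)-D(\pi_t)=\int_0^t\cJ(\pi_{t'})\,dt'$.
\end{itemize}
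Define $f_t=\ln\mathsf T_tf$ and $U=\ln g+\mathsf T_tf_t$.

The function $\ln\pi_t(x)+|x|^2/(2(1-e^{-2t}))$ is the logarithm of a Laplace transform, so it is convex. It has at most quadratic growth, because $\pi_t$ is bounded. These facts justify differentiating $\mathsf T_tf_t$, and they give
\[
\nabla^2f_t\succeq-(e^{2t}-1)^{-1}I_m\succeq-(2t)^{-1}I_m .
\]
Hence $\nabla^2U\succeq-(1+(2t)^{-1})I_m\succeq-t^{-1}I_m$.

By Jensen's inequality,
\[
\E|\nabla U(\xi)+\xi|^2\le\E|\nabla f_t(\xi_t)|^2=\cJ(\pi_t)\le\cJ .
\]

Finally, let $Y=\ln f(\xi)-f_t(\xi_t)$. Then $\E Y=D(\pi)-D(\pi_t)\le t\cJ$ and $\E\exp(-Y)=\int g\,\mathsf T_{2t}f=1$. So $\E|Y|\le t\cJ+2$. Since $\ln\pi(\xi)-U(\xi)=\E[Y|\xi]$, the remaining claim follows.

\end{document}
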